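\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ug}{\underline{g}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Ulam decompositions of many hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $k$ hypergraphs, all $r$-uniform, with $n$ vertices and equally many edges. Into how many pieces must they be cut if corresponding pieces are to be isomorphic? The number needed in the worst case is denoted by $U_k(n,r)$, and its determination is a problem of Chung, Erd\H{o}s, and Graham from 1982. We find its exponent whenever $r>k\ge30$. Namely, $U_k(n,r)=n^{\theta+o(1)}$, where
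$$\theta=\frac{(k-1)(r-1)(r-t)}{k(r-t)-1}\qquad\text{and}\qquad t=\left\lfloor\frac{r-1}{k}\right\rfloor.$$
The lower bound is valid for all $k$ and $r$. The upper bound adapts a matching argument devised for twins in random permutations.
\end{abstract}

\maketitle

\section{Introduction}

Two figures are equidecomposable if they can be cut into pairwise congruent pieces. Finite structures of equal size can always be cut in this way, as single elements may serve as the pieces. What remains is a question of economy, first raised by Ulam: \emph{How few pieces are enough?}

We consider this question for $r$-uniform hypergraphs, briefly \emph{$r$-graphs}. Let us first recall what is known for graphs.

\subsection{Decompositions of graphs}
Let $H_1,\dots,H_k$ be $r$-graphs with the same number of edges. A \emph{$U$-decomposition} with $s$ parts is a partition of each $H_j$ into edge-disjoint subgraphs $H_{j1},\dots,H_{js}$ such that $H_{1i},\dots,H_{ki}$ are isomorphic for every $i$. Isolated vertices are ignored. Let $U_k(n,r)$ be the least number of parts which suffices for all such families on $n$ vertices. Throughout, $k$ and $r$ are fixed and $n\to\infty$.

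For graphs the answer is linear in $n$. Chung, Erd\H{o}s, Graham, Ulam, and Yao \cite{CEGUY} treated two graphs, and Chung, Erd\H{o}s, and Graham \cite{CEG81} any fixed number $k\ge3$ of them:
$$U_2(n,2)=\frac23n+o(n),\qquad U_k(n,2)=\frac34n+o(n).$$

\subsection{Decompositions of hypergraphs}
For $r\ge3$ already the exponent of $n$ is in question. The following problem comes from \cite{CEG82} and appears in the collection \cite{Chung} of problems of Erd\H{o}s.

\begin{prob}[Chung, Erd\H{o}s, and Graham \cite{CEG82}]\label{CEG}
Determine $U_k(n,r)$.
\end{prob}

It was shown in \cite{CEG82} that $U_2(n,3)=n^{4/3+o(1)}$, that $U_2(n,r)=\Theta(n^{r/2})$ for even $r$, and that in general
$$n^{r-1-r/k-o(1)}\le U_k(n,r)\le n^{r-1-1/k+o(1)}.$$
For $r>k$ these two bounds differ by a factor of at least $n$.

The closest later work concerns \emph{unavoidable} $r$-graphs, those present in every $r$-graph of given order and size. The largest ones were found by Chung and Erd\H{o}s \cite{CE} for $r=3$ and by Buci\'c, Dragani\'c, Sudakov, and Tran \cite{BDST} for $r=4$. Brada\v{c}, Buci\'c, and Sudakov \cite{BBS} determined the largest unavoidable sunflowers for all $r$. As we note in Section~\ref{general}, their theorem yields
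\begin{equation}\label{easy}
U_k(n,r)\le n^{\theta'+o(1)},\qquad \theta'=\frac{(k-1)(r-1)}{k-2/r}.
\end{equation}

Our main result identifies the true exponent, which is smaller than $\theta'$. Put
$$t=\left\lfloor\frac{r-1}{k}\right\rfloor\qquad\text{and}\qquad\theta=\frac{(k-1)(r-1)}{k-1/(r-t)}.$$

\begin{thm}\label{main}
If $r>k\ge30$, then $U_k(n,r)=n^{\theta+o(1)}$.
\end{thm}

\begin{rem}
Theorem \ref{main} solves Problem \ref{CEG} at the level of exponents, and only in the stated range. For every $k\ge30$ this range contains all but finitely many uniformities. For the other pairs $(k,r)$ we prove the lower bound (Theorem \ref{lower}), but a matching upper bound only for $(k,r)=(3,4)$.
\end{rem}

\subsection{Common subgraphs and twins}
The task is to find a large common subgraph of $k$ given hypergraphs. We borrow the method by which Dudek, Grytczuk, and Ruci\'nski \cite{DGR} found long \emph{twins}, that is, disjoint order-isomorphic subsequences, in a random permutation. They cut the permutation into cells and record the cells holding two points as edges of an auxiliary bipartite graph. A matching in this graph gives twins, and its size is estimated by dividing the number of edges by the degree. Bukh and Rudenko \cite{BR} observed that the average degree can replace the maximum one.

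Our hypergraphs are arbitrary, so we create the cells ourselves, identifying some of the vertex classes by random bijections. Partial edges, one from each hypergraph, which fall into the same cell form an edge of an auxiliary hypergraph on further classes. A matching there is a common subgraph (Lemma \ref{matching}). The new difficulty is that the degrees depend on which classes are identified, and most of the proof goes into making this choice.

Some other ingredients have precedents too. Unions of cliques and iterated stars are used in \cite{CE,BDST,BBS}. Regularizing a hypergraph and studying an intersection-closed family of sets of its classes goes back to F\"uredi \cite{F} and Frankl and F\"uredi \cite{FF}. For the link between such regularity and entropy see \cite{ANSTV}.

\section{General bounds}\label{general}

Let $f=f(H_1,\dots,H_k)$ be the largest number of edges in a common subgraph of $H_1,\dots,H_k$. If each $H_j$ has $m$ edges, then a $U$-decomposition needs at least $m/f$ parts. Repeated removal of a largest common subgraph gives a converse.

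\begin{fact}\label{greedy}
Let $M\ge1$. Suppose that, for every $m$, any $k$ $r$-graphs with $n$ vertices and $m$ edges have $f\ge m/M$. Then $U_k(n,r)=O(M\log n)$.
\end{fact}

Set
$$N=r-t,\qquad \eta_0=\frac{r-1}{kN-1},\qquad x_0=N\eta_0,\qquad \sigma_0=1-\eta_0.$$
The critical number of edges will be $n^{r-x_0}$. A direct calculation gives
\begin{equation}\label{id}
r-kx_0=\sigma_0,\qquad \theta=(k-1)x_0=r-x_0-\sigma_0.
\end{equation}
Since $kt+1\le r\le kt+k$, we have $kN-1\ge(k-1)r$, and so
\begin{equation}\label{range}
0<\eta_0<\frac1{k-1},\qquad t<x_0\le t+1-\frac{\sigma_0}k.
\end{equation}

We start with the lower bound, which is a first moment argument.

\begin{thm}\label{lower}
For all $k,r\ge2$ we have $U_k(n,r)=\Omega(n^\theta/\log^{r+1}n)$.
\end{thm}

\begin{proof}
Let $a=\lfloor n^{\sigma_0}\rfloor$ and $b=\lceil(n/a)^t\rceil$. Choose $b$ independent random $a$-subsets of $[n]$, called blocks, and let $H_2$ consist of all $r$-sets lying in a block. A given $r$-set is an edge with probability $\Theta(b(a/n)^r)=\Theta(n^{-x_0})$, while $H_2$ never has more than $b\binom ar=O(n^{r-x_0})$ edges. Hence it has $\Omega(n^{r-x_0})$ edges with probability bounded away from zero. The number of blocks containing a given $t$-set is binomial with mean at most $2$. So, with probability $1-o(1)$, no $t$-set lies in more than $\log n$ blocks. Fix $H_2$ with both properties.

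Let $H_1$ contain each $r$-set including $[t]$ with probability $n^{t-x_0}$, and let each of $H_3,\dots,H_k$ contain each $r$-set with probability $n^{-x_0}$, all independently. With probability $1-o(1)$ these hypergraphs have $\Theta(n^{r-x_0})$ edges each.

Consider a common subgraph $F$. As $F$ embeds into $H_1$, its edges share $t$ vertices. As it embeds into $H_2$, it then has at most $a'=\lceil a\log n\rceil$ vertices. Thus there are injections $\psi_j:[a']\to[n]$, $j\ne2$, with $\psi_1$ fixing $[t]$ pointwise, such that $F$ has no more edges than there are $r$-sets $e$ with $[t]\subseteq e\subseteq[a']$ and $\psi_j(e)\in H_j$ for all $j\ne2$. For fixed injections the number of such sets is binomial with mean at most
$$(a')^Nn^{t-(k-1)x_0}=O(n^{r-kx_0}\log^Nn)=O(n^{\sigma_0}\log^rn).$$
It reaches $s=n^{\sigma_0}\log^{r+1}n$ with probability at most $e^{-s}$, and there are at most $n^{ka'}=e^{o(s)}$ choices of the injections. So $f<s$ for some outcome. Delete edges to make all sizes equal and of order $n^{r-x_0}$, and apply \eqref{id}.
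\end{proof}

A \emph{sunflower} is a family of sets in which all pairwise intersections equal the same set, the \emph{kernel}.

\begin{thm}[Brada\v{c}, Buci\'c, and Sudakov \cite{BBS}]\label{sunflower}
Let $0\le i<\rho$ and $w=\min\{i+1,\rho-i\}$. There is $C=C(\rho)$ such that, for all $s\ge2$, every $\rho$-graph with $n$ vertices and at least $Cn^{\rho-w}s^w$ edges contains a sunflower with $s$ edges and a kernel of size $i$.
\end{thm}

If each $H_j$ has $n^{r-x}$ edges, then
\begin{equation}\label{two}
f\ge n^{r-kx}\qquad\text{and}\qquad f=\Omega(n^{1-2x/r}).
\end{equation}
The first bound follows by permuting the vertices of each $H_j$ at random and intersecting. The second is Theorem \ref{sunflower} with $i=\lfloor r/2\rfloor$. Together with Fact \ref{greedy} they give \eqref{easy}.

\section{Common subgraphs of many hypergraphs}

By Fact \ref{greedy} and Theorem \ref{lower}, Theorem \ref{main} is a consequence of the next statement, whose proof fills this section.

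\begin{thm}\label{common}
Let $r>k\ge30$ and $\varepsilon>0$. For large $n$, any $k$ $r$-graphs with $n$ vertices and $m$ edges have a common subgraph with at least $mn^{-\theta-\varepsilon}$ edges.
\end{thm}

Suppose that there are counterexamples for arbitrarily large $n$. Passing to a subsequence, we may assume that $m=n^{r-x+o(1)}$ and $f=n^{\varphi+o(1)}$, where $\varphi<r-x-\theta$. By \eqref{id} and the first bound in \eqref{two}, $x>x_0$. Put
$$\Delta=x-x_0,\qquad\eta=\eta_0+\Delta,\qquad\sigma=1-\eta,\qquad\gamma=(k-1)\Delta.$$
Then
\begin{equation}\label{goal}
\varphi<\sigma\qquad\text{and}\qquad r-kx=\sigma-\gamma.
\end{equation}
Thus we have to beat random permutations by the factor $n^\gamma$.

Since $t\ge1$, we have $\eta_0>1/k$, and also $x_0<r/k$. If $\Delta\ge1.1/k$, then $2x/r\le\eta$, and the second bound in \eqref{two} contradicts \eqref{goal}. So $\Delta<1.1/k$ and $x<(r+0.14)/k$. Consequently,
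\begin{equation}\label{num}
\eta<0.08,\qquad x\le r/29,\qquad x<t+1.01,\qquad t<r/30.
\end{equation}
Moreover, as $N-1\ge(k-1)t$,
\begin{equation}\label{budget}
x=N\eta-(N-1)\Delta\le N\eta-t\gamma.
\end{equation}

\subsection{Regular hypergraphs}
Losing a constant fraction of the edges and adding isolated vertices, we make each $H_j$ $r$-partite, with classes of size $n$ labeled by $[r]$. \emph{The labels may be permuted in each $H_j$ separately.} For $T\subseteq[r]$, a \emph{$T$-tuple} is the restriction of an edge to the classes in $T$. Its \emph{degree} is the number of edges containing it, and these edges, with the tuple removed, form its \emph{link}.

\begin{fact}
Each $H_j$ has a subgraph with $mn^{-o(1)}$ edges in which, for every $T$, the degrees of all $T$-tuples agree up to a factor $n^{o(1)}$.
\end{fact}

\begin{proof}
Let $H_j$ have $m'$ edges. By pigeonholing, there are numbers $D_T$ and a set of at least $m'/L$ edges, $L=O(\log^{2^r}n)$, all of whose $T$-tuples have degree in $[D_T,2D_T)$ in $H_j$. Keep these edges only. They have at most $m'/D_T$ different $T$-tuples. As long as some $T$-tuple has current degree below $D_T/(2^{r+1}L)$, delete the edges containing it. At most $m'/(2L)$ edges are deleted.
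\end{proof}

Replace the $H_j$ by these subgraphs. Along a subsequence, $H_j$ has $n^{h_j(T)+o(1)}$ $T$-tuples, where $h_j(T)$ is a constant. By regularity, $h_j(T)$ is the limit of the entropy, to base $n$, of the $T$-tuple of a random edge. Hence $h_j$ is nondecreasing and submodular. Write $h_j(U|T)=h_j(U\cup T)-h_j(T)$. Every $T$-tuple extends to $n^{h_j(U|T)+o(1)}$ $(U\cup T)$-tuples.

Define the \emph{deficiency} by $d_j(T)=|T|-h_j(T)$, and let $d_j(U|T)=d_j(U\cup T)-d_j(T)$. Then $d_j([r])=x$. For a single class $c\notin T$, the number $d_j(c|T)=1-h_j(c|T)$ lies in $[0,1]$ and does not decrease when $T$ grows. We omit the index when only one hypergraph is involved.

\begin{lemma}\label{closed}
Let $C\subseteq G\subseteq[r]$ and $|C|\le p<|G|$. For each $H_j$ there is a set $T$ with $C\subseteq T\subseteq G$ and $|T|=p$ such that, for all $c\in G\setminus T$,
$$d(c|T)\le\frac{d(G|C)}{\min\{p-|C|+1,\,|G|-p\}}.$$
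\end{lemma}

\begin{proof}
Let $w$ be the denominator and $\rho=|G\setminus C|$. We may assume $d(G|C)<w$. The extensions of a fixed $C$-tuple to $G$-tuples form a $\rho$-graph with $n^{\rho-d(G|C)+o(1)}$ edges. By Theorem \ref{sunflower}, it has a sunflower with $n^{1-d(G|C)/w-o(1)}$ edges and a kernel of size $p-|C|$. Let $T$ consist of $C$ and the classes of the kernel; along a subsequence $T$ does not depend on $n$. The edges of the sunflower have distinct vertices in each class $c\in G\setminus T$, so $h(c|T)\ge1-d(G|C)/w$.
\end{proof}

\subsection{Two random alignments}
Given the labels, define
$$g(T)=\sum_{j}h_j(T)-(k-1)|T|=|T|-\sum_jd_j(T),\qquad \ug(S)=\min_{T\subseteq S}g(T).$$
The function $g$ is submodular, $\ug(S)\le g(\emptyset)=0$, and $g([r])=\sigma-\gamma$. A \emph{triple} is $(j,c,T)$ with $j\in[k]$, $T\subseteq[r]$, and $c\in[r]\setminus T$. Its \emph{value} is $g(T)+h_j(c|T)$. For disjoint $S$ and $R\neq\emptyset$, let $\mu(S,R)$ be the least value of a triple with $T\subseteq S$ and $c\in R$.

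The following lemma is our version of the argument from \cite{DGR,BR}.

\begin{lemma}\label{matching}
For every labeling and all disjoint $S$ and $R\ne\emptyset$,
\begin{equation}\label{star}
g(S\cup R)>\mu(S,R)-\ug(S)-\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=S\cup R$, and choose $T_0\subseteq S$ with $g(T_0)=\ug(S)$. Fix a $T_0$-tuple in each $H_j$, identify these $k$ tuples, and consider only their extensions. For each $c\in S\setminus T_0$ and $j\ge2$, identify the class $c$ of $H_j$ with the class $c$ of $H_1$ by an independent random bijection.

Let $y=(y_1,\dots,y_k)$, where $y_j$ is a $U$-tuple of $H_j$. Call $y$ a \emph{coincidence} if its components become equal on $S$. The expected number of coincidences is $n^{E+o(1)}$, where
$$E=\sum_jh_j(U|T_0)-(k-1)|S\setminus T_0|.$$
Two coincidences $y,y'$ \emph{clash} if, for some $j$, the tuples $y_j$ and $y_j'$ share a vertex in a class $c\in R$. In particular, $y$ clashes with itself. A set of distinct coincidences no two of which clash is called a \emph{matching}.

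Condition on $y$ being a coincidence. If $y'$ is one too, then the set $T$ of classes in $S$ where $y_l$ and $y'_l$ agree is the same for all $l$, and it contains $T_0$. For given $j,c,T$ there are at most $n^{\sum_lh_l(U|T)-h_j(c|T)+o(1)}$ candidates for a clashing $y'$. Each is a coincidence with probability $(n-1)^{-(k-1)|S\setminus T|}$. The exponent of the product of these two numbers is
$$E-g(T)+g(T_0)-h_j(c|T)\le E-\mu(S,R)+\ug(S).$$

A graph has an independent set of size at least $\sum_v1/(1+\deg v)$ (the Caro--Wei bound, see \cite{AS}). We apply this to the graph of clashes and use Jensen's inequality. It follows that the largest matching has expected size at least $n^{\mu(S,R)-\ug(S)-o(1)}$. Fix bijections and a matching of at least this size. The matching consistently identifies the vertices which it uses in the classes from $R$.

Finally, identify the classes outside $U$ by random bijections. Each member of the matching extends to $k$ edges in $n^{\sum_jh_j([r]|U)+o(1)}$ ways, and these edges become equal with probability $n^{-(k-1)(r-|U|)}$. Therefore
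$$\varphi\ge\mu(S,R)-\ug(S)+g([r])-g(U),$$
and \eqref{star} follows from \eqref{goal}.
\end{proof}

We record two special cases, obtained with $S=\emptyset$ and with $R=[r]\setminus S$:
\begin{align}
g(T)&>-\gamma&&\text{for all }T,\label{pos}\\
\mu(S,[r]\setminus S)&<\sigma+\ug(S)&&\text{for all }S\ne[r].\label{block}
\end{align}

\begin{lemma}\label{inject}
For every labeling and every $T\subseteq[r]$,
$$\sum_{c\notin T}\Big(\sum_jd_j(c|T)-\max_jd_j(c|T)\Big)<g(T)+\gamma.$$
\end{lemma}

\begin{proof}
Fix a $T$-tuple in each $H_j$. Its link has $n^{h_j(c|T)+o(1)}$ non-isolated vertices in class $c$. For each $c\notin T$, inject the smallest of these $k$ vertex sets at random into each of the others. Denote the left-hand side by $\Sigma$. Any $k$ edges, one from each link, are identified with probability $n^{\Sigma-(k-1)(r-|T|)+o(1)}$. Hence $\varphi\ge g([r])-g(T)+\Sigma$, and we use \eqref{goal}.
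\end{proof}

\subsection{Away from the critical density}
In this subsection we reach a contradiction assuming that $\gamma\ge\eta$. By \eqref{budget},
\begin{equation}\label{far}
x\le(r-2t)\eta.
\end{equation}
We will see that all $H_j$ contain the same large iterated star. Let $p=\lceil3t/2\rceil$. By \eqref{num},
\begin{equation}\label{sizes}
p\le2t,\qquad \frac{x}{p+1}\le\frac45,\qquad \frac r4-2t>5x.
\end{equation}

\begin{claim}\label{chain}
For each $H_j$ there are sets $M_0\subset M_1\subset M_2\subset[r]$ of sizes $p$, $\lfloor r/4\rfloor$, and $r-p-1$ such that
\begin{enumerate}
\item[(i)] $h(c|M_0)\ge1/5$ for $c\notin M_0$;
\item[(ii)] $h(c|M_1)\ge4/5$ for $c\notin M_1$;
\item[(iii)] $h(c|M_2)\ge1/5$ and $h(c|M_0)\ge\sigma$ for $c\notin M_2$.
\end{enumerate}
\end{claim}

\begin{proof}
Call $T$ \emph{closed} if $d(c|T)\le\eta$ for all $c\notin T$. An intersection of closed sets is closed. The smallest closed superset $\cl(Y)$ of $Y$ is reached by repeatedly adding classes of conditional deficiency greater than $\eta$. Hence $d(\cl(Y)|Y)\ge\eta|\cl(Y)\setminus Y|$, strictly unless $Y$ is closed. By \eqref{far}, $\cl(Y)\ne[r]$ whenever $|Y|=2t$.

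First we show that some closed set $G$ satisfies $2t\le|G|<r-2t$. Otherwise every closed set of size at least $2t$ is \emph{big}, that is, of size at least $r-2t$. Since $r-4t\ge2t$, two big closed sets have a big intersection, so there is a smallest one, $G_0$. Take $Y\supseteq[r]\setminus G_0$ with $|Y|=2t$. Then $\cl(Y)$ is big, so it contains $G_0$ and equals $[r]$, a contradiction.

Choose such a $G$ as large as possible. Adding one class to $G$ and taking the closure gives a big set, so $d([r]|G)\ge\eta(r-2t-|G|-1)$. By \eqref{far}, $d(G)\le\eta(|G|+1)$.

If $|G|=p$, let $M_0=G$. Otherwise $|G|-p\ge\max\{1,\lfloor t/2\rfloor\}\ge t/3$ and $p+1\le3t$, so $|G|+1\le10(|G|-p)$. Lemma \ref{closed} with $C=\emptyset$ gives a $p$-set $M_0\subseteq G$ with
$$d(c|M_0)\le\max\Big\{\frac x{p+1},10\eta\Big\}\le\frac45\qquad\text{for }c\in G\setminus M_0.$$
As $G$ is closed, (i) holds.

Let $G'=\cl(M_0)\subseteq G$ and $u=r-|G'|\ge2t+1$. We will have $M_2\supseteq G'$, which ensures the second part of (iii).

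Suppose that $|G'|<r/2$. Apply Lemma \ref{closed} to $M_0\subseteq[r]$ to get $M_1$, and then to $M_1\cup G'\subseteq[r]$ to get $M_2$. By \eqref{sizes}, the denominator exceeds $5x$ the first time and is at least $5x/4$ the second time. This gives (ii) and (iii).

Suppose now that $|G'|\ge r/2$. Apply Lemma \ref{closed} to $M_0\subseteq G'$ to get $M_1$. The denominator exceeds $5x$ and $G'$ is closed, so (ii) holds. Next, by \eqref{far},
$$d([r]|G')\le x-\eta(|G'|-p)\le\eta u,$$
while $p\le3u/4$. Lemma \ref{closed}, applied to $G'\subseteq[r]$, has the denominator $\min\{u-p,p+1\}$. It gives $M_2$ with $d(c|M_2)\le\max\{4\eta,x/(p+1)\}\le4/5$ for all $c\notin M_2$.
\end{proof}

Put $M_3=[r]$ and $(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(0,1/5,4/5,\sigma)$. Claim \ref{chain} implies that
\begin{equation}\label{levels}
h(c|M_s)\ge\lambda_i-\lambda_s\qquad\text{whenever }s<i\text{ and }c\in M_i\setminus M_{i-1}.
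\end{equation}
Fix a small $\delta>0$. Let $F_3$ consist of one empty edge. For $s=2,1,0$, build $F_s$ from $\lfloor n^{\lambda_{s+1}-\lambda_s-\delta}\rfloor$ disjoint copies of $F_{s+1}$, giving each copy $|M_{s+1}\setminus M_s|$ new vertices which are added to all its edges. These new vertices have \emph{level} $s+1$. Thus $F_s$ has $O(n^{\lambda_i-\lambda_s-\delta})$ vertices of each level $i>s$.

We show, by downward induction on $s$, that if a subgraph $L$ of the link of an $M_s$-tuple has $n^{h([r]|M_s)-o(1)}$ edges, then it contains $F_s$, with level $i$ placed in the classes from $M_i\setminus M_{i-1}$. This is clear for $s=3$. For $s<3$ we find the copies of $F_{s+1}$ one by one. A vertex of class $c$ lies in at most $n^{h([r]|M_s)-h(c|M_s)+o(1)}$ edges of $L$. By \eqref{levels}, at least half of the edges of $L$ avoid all vertices used so far. The $M_s$-tuple has $n^{h(M_{s+1}|M_s)+o(1)}$ extensions to $M_{s+1}$, so one of them accounts for $n^{h([r]|M_{s+1})-o(1)}$ of these edges. The induction hypothesis supplies the next copy.

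So every $H_j$ contains $F_0$ with $p$ vertices added to all its edges. Hence $\varphi\ge\sigma-3\delta$ for all small $\delta$, contrary to \eqref{goal}.

\subsection{Near the critical density}
It remains to consider $\gamma<\eta$. Then $\Delta<\eta/(k-1)$, and \eqref{range} gives $\eta<1/(k-2)\le1/28$ and
\begin{equation}\label{z}
z:=t+1-x\ge\frac{\sigma_0}k-\Delta>\Big(\frac{28}{29}\cdot\frac{14}{15}-\frac1{29}\Big)\eta>0.86\,\eta.
\end{equation}
Call a triple \emph{low} if its value is less than $\sigma$. The next claim says that low triples come from one hypergraph at a time.

\begin{claim}\label{one}
The following holds for every labeling.
\begin{enumerate}
\item[(a)] If $(j,c,T)$ and $(l,c',T')$ are low and $c,c'\notin T\cup T'$, then $j=l$.
\item[(b)] Let $c\notin S$, and suppose that the least value $\nu$ of $(j,c,T)$ over $T\subseteq S$ is less than $\sigma$. Then, for any classes $c_l\notin S$,
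$$\sum_{l\ne j}d_l(c_l|S)<\gamma+g(S)+h_j(c|S)-\nu.$$
\end{enumerate}
\end{claim}

\begin{proof}
(a) Suppose that $j\ne l$, and relabel $H_l$ outside $T\cup T'$ so that $c'=c$. For $i\in[k]$, let $\nu_i$ be the least value of $(i,c,W)$ over $W\subseteq T\cup T'$, attained at $W_i$. We may assume that $\nu_1\le\nu_2$ are the two smallest of these numbers, so $\nu_2<\sigma$. For $W=W_1\cup W_2$, submodularity yields
\begin{align*}
g(W\cup\{c\})&\le g(W_1)+g(W_2)-\ug(W)+h_1(c|W_1)+h_2(c|W_2)-1\\
&=\nu_1+\nu_2-1-\ug(W).
\end{align*}
By \eqref{star}, the left-hand side exceeds $\nu_1-\ug(W)-\gamma$. So $\nu_2>1-\gamma>\sigma$, a contradiction.

(b) Relabel outside $S$ so that $c_l=c$ for all $l\ne j$. By (a), $\mu(S,\{c\})=\nu$. Hence, by \eqref{star},
$$g(S)+h_j(c|S)-\sum_{l\ne j}d_l(c|S)=g(S\cup\{c\})>\nu-\gamma.\qedhere$$
\end{proof}

We now choose the labels. The hypergraphs called $H_1$ and $H_2$ below will play the same roles as in the proof of Theorem \ref{lower}.

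\medskip
\noindent\textbf{The first hypergraph.}
By \eqref{block} with $S=\emptyset$, some hypergraph, say $H_1$, has a class of deficiency greater than $\eta$. Label its classes so that, for some $p\ge1$,
$$d_1(i|[i-1])>\eta\quad\text{for }i\le p,\qquad d_1(c|[p])\le\eta\quad\text{for }c>p.$$
By \eqref{budget}, $p<r$. However the other hypergraphs are labeled,
\begin{equation}\label{contains}
\text{every low triple $(j,c,T)$ with $j\ne1$ has $T\supseteq[p]$.}
\end{equation}
Indeed, replace $T$ by a subset giving the least value. If $i\le p$ is the first element missing from it, then $d_1(i|T)>\eta>\gamma$, contrary to Claim \ref{one}(b) with $S=T$.

Label each $H_l$, $l\ge2$, greedily, giving the label $i$ to a remaining class which minimizes $d_l(\,\cdot\,|[i-1])$. Then
\begin{equation}\label{gr}
d_l([i])\le i\,d_l(c|[i])\qquad\text{for all }c>i.
\end{equation}
By \eqref{block}, some triple $(j,c,T)$ with $T\subseteq[p]$ and $c>p$ has value below $\sigma+\ug([p])$. Here $j\ne1$, because $h_1(c|T)\ge\sigma$. Say $j=2$. By \eqref{contains}, $T=[p]$, and Claim \ref{one}(b) gives
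\begin{equation}\label{rest}
\sum_{l\ge3}d_l(c|[p])<\gamma\qquad\text{for all }c>p.
\end{equation}
So, by \eqref{gr}, $1>g([p])\ge p-2x-p\gamma$. In view of \eqref{num} and $r\ge31$, this implies $p<r/9$.

\medskip
\noindent\textbf{The second hypergraph.}
We change the class of $H_2$ carrying the label $p$. Let $Y=[p-1]$. For $a\notin Y$, let $w(a)$ be the maximum of $d_2(a|Y\cup\{c\})$ over $c\notin Y\cup\{a\}$. Expand $d_2([r]|Y)$ along a random order of the classes outside $Y$. The maximizing $c$ precedes $a$ with probability $1/2$, so $x\ge\frac12\sum_aw(a)$. Hence some $a$ has $w(a)\le2x/(r-p+1)<0.08$. Give this class the label $p$.

For $c>p$, the value of $(2,c,[p])$ now equals $g'([p])+h_2(p\,|\,Y\cup\{c\})$, where $g'$ refers to the labeling with $p$ and $c$ exchanged in $H_2$. By \eqref{pos}, this value exceeds $0.92-\gamma>0.88$.

From now on the labels in $[p]$ stay fixed. Let $\kappa=\ug([p])\in(-\gamma,0]$ and $\beta=g([p])-\kappa\ge0$. Call a triple \emph{blocked} if its value is less than $\sigma+\kappa$. Blocked triples are low.

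A blocked triple $(j,c,T)$ with $T\subseteq[p]$ and $c>p$ has $d_j(c|T)>\eta$. By the choice of $p$, \eqref{contains}, and \eqref{rest}, it must be of the form $(2,c,[p])$. Since $\sigma+\kappa>0.88$, it follows that $\mu([p],[r]\setminus[p])>0.88$. Apply \eqref{star} to $T\cap[p]$ and $T\setminus[p]$. Whatever the labels above $p$ are, we get
\begin{equation}\label{large}
g(T)>4/5\qquad\text{for all }T\not\subseteq[p].
\end{equation}
In particular, $\ug(S)=\kappa$ for all $S\supseteq[p]$.

Next we assign the labels $i=p+1,p+2,\dots$ in $H_2$. As long as there is a blocked triple $(2,c,T_i)$ with $T_i\subseteq[i-1]$ and $c\ge i$, give the class $c$ the label $i$. Let $q\in\{p,\dots,r\}$ be the last label fixed when this process stops. By \eqref{contains} and \eqref{large}, for $p<i\le q$ we have $T_i\supseteq[p]$ and
\begin{equation}\label{cost}
d_2(i|[i-1])\ge d_2(i|T_i)>\begin{cases}\eta+\beta&\text{if }T_i=[p],\\4/5&\text{otherwise.}\end{cases}
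\end{equation}
If $q>r/2$, then $x/(q-p)<0.09$, and \eqref{cost} forces $\beta<0.09$. We finish by excluding every value of $q$.

\medskip
\noindent\textbf{Case 1: $q\le r/2$.}
Apply Lemma \ref{closed} to $[q]\subseteq[r]$ in each hypergraph, asking for a set of size $\lceil3r/4\rceil$. The denominator is at least $r/5>5x$. After relabeling above $q$, we obtain one set $S\supseteq[q]$ with $h_j(c|S)\ge4/5$ for all $j$ and all $c\notin S$. By \eqref{block}, there is a blocked triple $(j,c,T)$ with $T\subseteq S$ and $c\notin S$. If $T\subseteq[p]$, then $j=2$ and the process would not have stopped. Otherwise, by \eqref{large}, the value of the triple exceeds $8/5$. Both are impossible.

\medskip
\noindent\textbf{Case 2: $r/2<q<r$.}
Take a triple $(j,c,T)$ with $T\subseteq[q]$ and $c>q$ of the least value $\nu$. It is blocked by \eqref{block}, so $j\ne2$. We have $T\cup[p]=[q]$. Otherwise the first missing element $i$ would give a low triple $(2,i,T_i)$ with $i,c\notin T\cup T_i$, contrary to Claim \ref{one}(a). By submodularity, $g([q])\le g(T)+\beta$, and so
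$$g([q])+h_j(c|[q])\le\nu+\beta<2.$$
Claim \ref{one}(b) now gives $\sum_{l\ne j}d_l(c|[q])<\gamma+\beta<1/7$. Using \eqref{gr} for $l\notin\{1,2,j\}$, we get
$$g([q])\ge q-3x-\frac q7>\Big(\frac37-\frac3{29}\Big)r>2,$$
a contradiction.

\medskip
\noindent\textbf{Case 3: $q=r$.}
Summing \eqref{cost} gives $x>d_2([p])+(r-p)(\eta+\beta)$. By \eqref{budget},
\begin{equation}\label{tight}
d_2([p])+(r-p)\beta+t\gamma<(p-t)\eta,
\end{equation}
and hence $p>t$.

Let $D=\sum_{l\ge3}d_l([p])$. By \eqref{cost}, at least $r-p-5x/4>5p$ classes $i>p$ have $T_i=[p]$. For each of them the largest of the numbers $d_l(i|[p])$ is the one with $l=2$. By \eqref{gr}, each of them therefore contributes at least $D/p$ to the sum in Lemma \ref{inject} with $T=[p]$. Thus $5D<\beta+\gamma$. Together with \eqref{tight} and $t\ge1$, this yields
\begin{equation}\label{last}
p-x\le p-d_1([p])=g([p])+d_2([p])+D<(p-t)\eta-\tfrac45t\gamma.
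\end{equation}
If $p\ge t+2$, then $p-x>(p-t)/2$ by \eqref{z}, contrary to \eqref{last}. So $p=t+1$ and $p-x=z<\eta$.

Starting from $K=\emptyset$, add to $K$ classes $c\in[p]$ as long as $d_1(c|K)>x/p$. Since $d_1([p])\le x$, we stop with $K\ne[p]$, and then $h_1(c|K)\ge z/p$ for all $c\in[p]\setminus K$. The same bound holds in the other hypergraphs, because $d_2([p])<\eta$ and $D<1/2$. Hence \eqref{star}, applied to $K$ and $[p]\setminus K$, gives
$$\beta\ge g([p])>\frac zp-\gamma.$$
By \eqref{tight}, $\beta<\eta/(r-p)<\eta/(8p)$. As $t\ge p/2$, we infer that $t\gamma>(z-\eta/8)/2$. Substituting this into \eqref{last} gives $1.4z<1.05\eta$, that is, $z<0.75\eta$. This contradicts \eqref{z}, and the proof of Theorem \ref{common} is complete.\qed

\section{Concluding Remarks}

The constant $30$ was chosen to keep the numerical estimates simple. Some restriction on $k$ is needed, since for $k=2$ and even $r$ the exponent $r/2$ from \cite{CEG82} exceeds $\theta$.

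For $k=3$ and $r=4$ the formula is correct. By \cite{BDST}, for $n^2\le m\le n^3$ there is a $4$-graph with $\Omega(\min\{(m/n^2)^{3/4},(m/n)^{1/3}\})$ edges contained in every $4$-graph with $n$ vertices and $m$ edges. This gives $m/f=O(n^{9/4})$ for $m\le n^{23/8}$, and the first bound in \eqref{two} does the same for larger $m$. So, by Fact \ref{greedy} and Theorem \ref{lower},
$$U_3(n,4)=n^{9/4+o(1)}.$$

\begin{prob}
Does Theorem \ref{main} hold for all $r>k\ge3$?
\end{prob}

Our regularization discards logarithmic factors, and passing to the limit loses track of them. A finer argument would be needed for the following question.

\begin{prob}
For $r>k\ge30$, is $U_k(n,r)=\Theta(n^\theta/\log^cn)$ for some $c=c(k,r)$?
\end{prob}

\end{document}
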